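\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\title{Eccentricities in Cartesian products of trees in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{\bf Problem}
\newcommand{\bigO}{{\cal O}}
\newcommand{\ecc}{\operatorname{ecc}}

\begin{document}

\maketitle

\begin{abstract}
Embedding a metric space in a few trees is a classic way of making distance problems tractable. Ducoffe (2020) showed that all eccentricities of $n$ points, embedded in a Cartesian product or in a system of $k$ trees with $N$ nodes in total, can be computed in $2^{\bigO(k\log k)}(N+n)^{1+o(1)}$ time. For Cartesian products, we give a deterministic algorithm that runs in $\bigO(N+2^{\bigO(k)}n)$ time, with arbitrary positive edge lengths. The dependence on $N$ and $n$ is linear, and the dependence on $k$ is optimal, up to the constant in the exponent, under the Orthogonal Vectors hypothesis in logarithmic dimension. We also prove that every point set in such a product has a subset of at most $2^k$ points that contains a farthest point from every query. This bound is tight. For unweighted trees we find such a subset in $2^{\bigO(k)}(N+n)$ expected time, after which an eccentricity query takes $\bigO(k2^k)$ time.

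For systems of trees, we obtain $\bigO(N+2^{\bigO(k)}n^{1+\varepsilon})$ time for every fixed $\varepsilon>0$. Here $n$ queries need $\Omega(n\log n)$ time in the algebraic computation tree model, already for two trees with real edge lengths.
\end{abstract}

\section{Introduction}\label{sec:intro}

There are two familiar settings in which farthest points are easy to find. In a tree, one of the two ends of a diametral pair is always a farthest point. In $\ell_1^k$, that is, in a product of $k$ paths, it suffices to keep one extreme point for each of the $2^k$ sign vectors~\cite{GBT84}. Both facts lead to linear-time algorithms. We prove their common generalization, for products of $k$ trees, together with its algorithmic counterpart.

\medskip
{\bf Related work and Definitions.}
Let $T_1,\ldots,T_k$ be trees with $N$ nodes in total. Each edge $e$ has a length $|e|>0$, and the trees are {\em unweighted} if all lengths are $1$. Put $X=\prod_i V(T_i)$. In the {\em Cartesian product}, the distance between $x,y\in X$ is $d(x,y)=\sum_i d_{T_i}(x_i,y_i)$. In the {\em system} of trees, the sum is replaced by a minimum.

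The closest earlier work is by Ducoffe~\cite{Duc20}, whose result is recalled below. Its conference version~\cite{Duc21} has further applications, such as almost linear-time computation of all eccentricities in benzenoid systems. Subsequent progress has concerned median graphs. On these, all eccentricities can be computed in linear time if the dimension is bounded~\cite{BeH21}, and in $\bigO(n\log^4 n)$ time in general~\cite{BDH25}. A product of trees is a median graph, but it may have $(N/k)^k$ vertices, so these algorithms do not apply efficiently to a set of $n$ points in it. For approximate farthest-point coresets in planar metrics, see~\cite{KLN26}.

\medskip
{\bf Problems considered.}
The eccentricity of a point of a finite metric space is its largest distance to another point. The diameter and the radius are the largest and the smallest eccentricity. We study the following problem from~\cite{Duc20}, for $\odot\in\{+,\min\}$.

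\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[\textsc{$\odot$-Eccentricities}]\
\begin{description}
\item[Global Input:] The trees $T_1,\ldots,T_k$ and a set $S\subseteq X$ of $n$ points.
\item[Query Input:] A point $v\in X$.
\item[Query Output:] $e_\odot(v,S)=\max_{s\in S}\ d_{T_1}(v_1,s_1)\odot\cdots\odot d_{T_k}(v_k,s_k)$.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

If $S$ is the image of an isometric embedding, the $n$ queries $v\in S$ return all eccentricities. If the embedding has distortion $\alpha$, they give an $\alpha^2$-approximation~\cite[Sec.~2]{Duc20}. Theorem~1 of~\cite{Duc20} solves both versions with $2^{\bigO(k\log k)}(N+n)^{1+o(1)}$ pre-processing time and $2^{\bigO(k\log k)}(N+n)^{o(1)}$ query time. For fixed $k$, its overhead is a power of the logarithm whose exponent is linear in $k$. We know of no later improvement.

\medskip
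{\bf Our contributions.}
For the Cartesian product, we remove all the logarithmic factors and, at the same time, make the dependence on $k$ single-exponential. Our main bounds are as follows (Theorems~\ref{thm:main} and~\ref{thm:system}).

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
$\odot$ & Setting & Pre-processing & Query\\ \hline
$+$ & $n$ queries given in advance, deterministic & \multicolumn{2}{l}{$\bigO(N+2^{\bigO(k)}n)$ in total}\\
$+$ & unweighted trees, Las Vegas & $2^{\bigO(k)}(N+n)$ & $\bigO(k2^k)$\\
$+$ & deterministic & $\bigO(N+2^{\bigO(k)}n+2^{\bigO(k^2)})$ & $\bigO(k2^k)$\\
$+,\min$ & deterministic, $0<\varepsilon\le1$ & $\bigO(N+(2/\varepsilon)^{\bigO(k)}n^{1+\varepsilon})$ & $(2/\varepsilon)^{\bigO(k)}n^{\varepsilon}$
\end{tabular}
\end{center}

The first line covers the diameter, the radius and all eccentricities. For instance, it gives linear time on benzenoid systems, through Chepoi's embedding in three trees~\cite{Che96}.

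We write the distances in the product as degrees of the entries of a matrix of rank at most $2^k$. For one tree this is a classical idea, which underlies the tree of $SL_2$ over a valued field~\cite{Ser80} and the tropical Grassmannian~\cite{SpS04}. A best basis of the columns then represents all of $S$, as with representative families~\cite{Lov77,FLPS16} and valuated matroids~\cite{DrW92}. The difficulty is that the entries are polynomials of large degree, which we cannot afford to compute for every point. We therefore process the edges from the longest to the shortest, and at each scale we handle the points with polynomials of degree $2^{\bigO(k)}$ only. A packing bound (Lemma~\ref{lem:packing}) prevents the number of subproblems from growing from one scale to the next.

Sec.~\ref{sec:red} reduces the problem to trees with $2^{\bigO(k)}$ nodes, Sec.~\ref{sec:algo} contains the algorithms, and Sec.~\ref{sec:hardness} the lower bounds. We have not optimized the constants in the exponents. Two questions remain open: whether the second line of the table can be achieved deterministically or with real lengths, and whether linear time is possible for systems of {\em unweighted} trees.

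\section{Reductions}\label{sec:red}

We work on a RAM. Real numbers are only added, subtracted, compared, and multiplied by rational constants. We root each $T_i$ at a node $o_i$ and put $o=(o_1,\ldots,o_k)$. After an $\bigO(N)$-time pre-processing, done once, lowest common ancestors and distances in a tree take constant time~\cite{HaT84}.

A {\em weighted set} $S$ is a finite family of points of $X$, possibly with repetitions, with real weights $w(s)$. We write
$$f(v,s)=d(v,s)+w(s),\qquad \ecc(v,S)=\max_{s\in S}f(v,s).$$
Zero weights give $e_+(v,S)$. A subset $C\subseteq S$ is a {\em coreset for} $A\subseteq X$ if $\ecc(v,C)=\ecc(v,S)$ for all $v\in A$. When $A=X$ we just call it a {\em coreset}.

A {\em box} is a product $Q=\prod_iQ_i$, where each $Q_i$ is the node set of a subtree of $T_i$. The edges of these subtrees are {\em inside} $Q$. The {\em gate} of $x\in X$ in $Q$ is the nearest point $\bar x\in Q$. It satisfies $d(x,y)=d(x,\bar x)+d(\bar x,y)$ for all $y\in Q$.

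We break ties by adding $j\theta$ to the weight of the $j$th input point, where $\theta>0$ is sufficiently small and is handled symbolically. Then every $v\in X$ has a unique farthest point $p(v)\in S$, which is also farthest for the original weights. Let $E=p(X)$. Every coreset contains $E$. Hence Theorem~\ref{thm:main}(a), whose proof in Sec.~\ref{sec:tools} does not use the two lemmas below, gives
\begin{equation}\label{eq:E}
|E|\le 2^k.
\end{equation}

Given $C\subseteq S$, let $H$ be the smallest box containing $C\cup\{o\}$. Its {\em skeleton} $H'$ is the product of the following trees $H_i'$. The nodes of $H_i'$ are $o_i$, the nodes $c_i$ for $c\in C$, and the branching nodes of $H_i$. Each path of $H_i$ between consecutive such nodes becomes one edge of the same length. Thus $H_i'$ has at most $2|C|+1$ nodes.

A {\em corner} of $x\in H$ is a point $u\in H'$ such that $u_i=x_i$ if $x_i\in H'_i$, and otherwise $u_i$ is an end of the suppressed path through $x_i$. There are at most $2^k$ corners. For any $y\in X$, by choosing in each tree an end that lies away from $y_i$, we get a corner $u$ of $x$ with
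\begin{equation}\label{eq:corner}
d(u,y)=d(u,x)+d(x,y).
\end{equation}
The skeleton, and the gate and corners of any one point, can be found in $(k+|C|)^{\bigO(1)}$ time by lowest common ancestor queries.

\begin{lemma}\label{lem:skeleton}
Let $\bar v$ be the gate of $v\in X$ in $H$. Then $p(\bar v)=p(u)$ for some corner $u$ of $\bar v$. Moreover, if $p(\bar v)\in C$ then $p(v)=p(\bar v)$.
\end{lemma}

\begin{proof}
Let $s=p(\bar v)$. If $d(x,s)=d(x,\bar v)+d(\bar v,s)$, then every other $s'\in S$ satisfies
$$f(x,s')\le d(x,\bar v)+f(\bar v,s')<d(x,\bar v)+f(\bar v,s)=f(x,s),$$
so that $p(x)=s$. This applies to some corner by~\eqref{eq:corner}, and to $x=v$ when $s\in H$.
\end{proof}

Put $B=2^{18k}$. An instance is {\em small} if each of its trees has at most $B$ nodes.

\begin{lemma}\label{lem:reduction}
Suppose that a subroutine, given a small instance with a weighted set $S'$ and a query set $A'$, returns a coreset of $S'$ for $A'$ with at most $2^{15k}$ points. Then, given $S$ and $A\subseteq X$, we can compute a set $C$ with $p(A)\subseteq C\subseteq S$ and $|C|\le2^{16k}$. This takes $2^k$ calls on skeletons, each with $|S'|\le2^kn$ and $|A'|\le 2^k|A|$, and $2^{\bigO(k)}(n+|A|)$ additional time. For $A=X$ we may take $A'$ to be the whole skeleton, given implicitly, and the additional time is $2^{\bigO(k)}n$.
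\end{lemma}

\begin{proof}
Start with $C=\emptyset$ and repeat the following $2^k$ times. Compute the skeleton $H'$ for $C$. For each $s\in S$ and each corner $u$ of its gate $\bar s$ in $H$, put in $S'$ a {\em copy} of $s$ located at $u$, of weight $w(s)+d(s,\bar s)-d(\bar s,u)$. Let $A'$ consist of the corners of the gates of the points of $A$. Call the subroutine, and add to $C$ the originals of the copies it returns. We always have $|C|\le2^{16k}$, so all the instances are small.

By~\eqref{eq:corner} and the triangle inequality, for $y\in H$ the value $f(y,s)$ is the maximum of $f(y,\cdot)$ over the copies of $s$. So the iteration adds $p(u)$ to $C$ for all $u\in A'$. By Lemma~\ref{lem:skeleton}, it adds $p(\bar v)$ for all $v\in A$. If all these points were in $C$ already, then $p(A)\subseteq C$ by the same lemma. Otherwise $C$ gains a point of $E$. By~\eqref{eq:E}, we have $p(A)\subseteq C$ after $2^k$ iterations.
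\end{proof}

\section{Algorithms}\label{sec:algo}

Most of this section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a weighted set of $n$ points in a Cartesian product of $k$ trees, with positive edge lengths and $N$ nodes in total.
\begin{enumerate}[label=(\alph*)]
\item $S$ has a coreset with at most $2^k$ points.
\item Given $A\subseteq X$, all the values $\ecc(v,S)$, $v\in A$, can be computed deterministically in $\bigO(N+2^{\bigO(k)}(n+|A|))$ time.
\item If the trees are unweighted, a Las Vegas algorithm finds a coreset with at most $2^k$ points in $2^{\bigO(k)}(N+n)$ expected time.
\item For arbitrary lengths, such a coreset can be found deterministically in $\bigO(N+2^{\bigO(k)}n+2^{\bigO(k^2)})$ time, and by a Las Vegas algorithm in $\bigO(N+k2^kn+2^{\bigO(k^2)})$ expected time.
\end{enumerate}
After (c) or (d), a query of \textsc{$+$-Eccentricities} takes $\bigO(k2^k)$ time in the worst case.
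\end{theorem}

\subsection{Distances as degrees}\label{sec:tools}

Let $\mathbb F$ be a field with more elements than any $T_i$ has nodes. Give the edges of each tree distinct nonzero labels $\lambda_e\in\mathbb F$. Let $R$ be the ring of Laurent polynomials over $\mathbb F$ with one variable $\tau_e$ for each edge of each tree. We give $\tau_e$ the degree $|e|$. The degree of a polynomial is the largest degree of its monomials, with $\deg0=-\infty$. The degree of a vector or a matrix is the largest degree of its entries. For $a,b\in R$ we have $\deg(ab)=\deg a+\deg b$ and $\deg(a+b)\le\max\{\deg a,\deg b\}$. Define
$$a_e=\begin{pmatrix}1\\ \lambda_e\end{pmatrix},\qquad b_e=\begin{pmatrix}-\lambda_e&1\end{pmatrix},\qquad J=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad G_e=\tau_e\,a_eb_e+\tau_e^{-1}J.$$
If the path from $x_i$ to $y_i$ in $T_i$ has edges $e_1,\ldots,e_r$, let $G_i(x_i,y_i)=G_{e_1}\cdots G_{e_r}$. Finally, let $G(x,y)=\bigotimes_iG_i(x_i,y_i)$ be the Kronecker product, a $2^k\times2^k$ matrix.

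\begin{lemma}\label{lem:matrix}
The following hold for all $x,y,z\in X$.
\begin{enumerate}[label=(\roman*)]
\item $G(x,y)G(y,z)=G(x,z)$, and $G(x,x)$ is the identity.
\item $G(x,y)$ has degree $d(x,y)$, and its top-left entry has exactly one monomial of that degree.
\item Let $e$ be an edge of $T_i$. If $e$ is not on the $x_iy_i$-path, then $\tau_e$ does not occur in $G(x,y)$. Otherwise $G(x,y)=G^++G^-$, where $\tau_e$ has exponent $\pm1$ in every monomial of $G^\pm$, and $\deg G^+\le d(x,y)$, $\deg G^-\le d(x,y)-2|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(a_eb_e)^2=J^2=0$, and $a_eb_eJ+Ja_eb_e$ is the identity. Hence $G_e^2$ is the identity, which gives (i). Since $b_ea_{e'}=\lambda_{e'}-\lambda_e$, a path with $r\ge1$ edges satisfies
\begin{equation}\label{eq:lead}
G_{e_1}\cdots G_{e_r}=c\,\tau_{e_1}\cdots\tau_{e_r}\,a_{e_1}b_{e_r}+(\text{terms of smaller degree}),\qquad c\in\mathbb F\setminus\{0\}.
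\end{equation}
The top-left entry of $a_{e_1}b_{e_r}$ is $-\lambda_{e_r}\neq0$, which gives (ii). For (iii), expand the factor $G_e$.
\end{proof}

If the lengths are integers, we may substitute $\tau_e=y_et^{|e|}$, with any nonzero $y_e\in\mathbb F$ and a single variable $t$ of degree $1$. Properties (i) and (ii) survive this substitution. The next lemma holds over $R$, and also over $\mathbb F[t,t^{-1}]$ with any positive value of $\deg t$.

\begin{lemma}\label{lem:exchange}
Let $\xi_1,\ldots,\xi_m$ be column vectors of dimension $2^k$, with real weights $\omega_j$. There is a set $I$ of at most $2^k$ indices such that, for every row vector $Y$,
$$\max_{j\in I}\,(\deg Y\xi_j+\omega_j)=\max_{1\le j\le m}(\deg Y\xi_j+\omega_j).$$
It is found by a deterministic procedure that only inspects the weights and the degrees of $2^{\bigO(k)}m$ minors. If the first $2^k$ columns are linearly independent, then it retains $2^k$ independent columns. Over $\mathbb F_q[t,t^{-1}]$, with exponents in $[-W,W]$, it takes $2^{\bigO(k)}mW\log^{\bigO(1)}(qW)$ time.
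\end{lemma}

\begin{proof}
Insert the columns one at a time. Whenever $2^k+1$ columns are present, take a nontrivial relation $\sum_jc_j\xi_j=0$ among them, and delete a column $\xi_h$ that maximizes $\deg c_h-\omega_h$. If $Y\xi_h\ne0$, the relation gives some $j\ne h$ with $\deg c_h+\deg Y\xi_h\le\deg c_j+\deg Y\xi_j$. Hence $\deg Y\xi_h+\omega_h\le\deg Y\xi_j+\omega_j$, and the maximum is preserved. Since $c_h\neq0$, the span over the fraction field is preserved too.

To find a relation, grow a maximal nonsingular submatrix by one row and one column at a time, and apply Cramer's rule. This uses $2^{\bigO(k)}$ minors. In one variable, we compute them with a division-free determinant algorithm~\cite{Ber84} and quasi-linear polynomial multiplication~\cite{CaK91}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:exchange} to the first columns $\xi_s$ of the matrices $G(o,s)$, with weights $w(s)$. If $Y$ is the first row of $G(v,o)$, then $\deg Y\xi_s+w(s)=f(v,s)$ by Lemma~\ref{lem:matrix}.
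\end{proof}

We now bound the number of well-separated boxes that contain both a query and an almost farthest point from it. A family of boxes is {\em $\ell$-separated} if every subfamily with at least two members admits an edge $e$, in some tree $T_i$, with the following properties: $|e|\ge\ell$; the edge $e$ is inside no member; and each component of $T_i-e$ contains the $i$th factor of some member.

We need the bound for a relaxed notion of query. For a box $Q$, fix a point $o_Q\in Q$, and let $R_Q\subseteq R$ be the ring of Laurent polynomials in the variables of the edges inside $Q$. For a nonzero row vector $Y$ over $R_Q$ and a weighted point $s$ with gate $\bar s$ in $Q$, put
$$g_Q(Y,s)=\deg\big(YG(o_Q,\bar s)\big)+d(\bar s,s)+w(s).$$
By Lemma~\ref{lem:matrix},
\begin{equation}\label{eq:true}
\text{if $v\in Q$ and $Y$ is the first row of $G(v,o_Q)$, then }g_Q(Y,s)=f(v,s).
\end{equation}
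Given a weighted set $P$, we say that $Q$ is {\em $\gamma$-critical} if there are a nonzero row $Y$ over $R_Q$ and a point $s\in P\cap Q$ such that $g_Q(Y,s')\le g_Q(Y,s)+\gamma$ for all $s'\in P$.

\begin{lemma}\label{lem:packing}
For every $P$, an $\ell$-separated family contains at most $2^k$ boxes that are $(\ell/2^k)$-critical.
\end{lemma}

\begin{proof}
Let $\gamma=\ell/2^k$ and $r=2^k+1$, so that $r\gamma<2\ell$. Suppose that $Q^1,\ldots,Q^r$ are $\gamma$-critical, with base points $o^j$ and witnesses $Y^j,s^j$. The row $Y^jG(o^j,s^j)$ is nonzero. Let $\mu_j$ be its degree, attained in position $h_j$. Define an $r\times r$ matrix by
$$M_{jl}=\big(Y^jG(o^j,s^l)\big)_{h_l}.$$
Since $G(o^j,s^l)=G(o^j,o)G(o,s^l)$, its rank is at most $2^k$. Hence $\det M=0$.

Let $x^{jl}$ be the gate of $s^l$ in $Q^j$. Then $M_{jl}$ is an entry of
\begin{equation}\label{eq:factor}
\big(Y^jG(o^j,x^{jl})\big)\cdot G(x^{jl},s^l),
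\end{equation}
and therefore
$$\deg M_{jl}\ \le\ g_{Q^j}(Y^j,s^l)-w(s^l)\ \le\ \mu_j+w(s^j)-w(s^l)+\gamma\ =:\ u_{jl}.$$
We claim that every nonempty principal submatrix $M_I$ satisfies $\deg\det M_I\ge\sum_{j\in I}\mu_j$. This contradicts $\det M=0$.

The claim is clear if $|I|=1$. Otherwise, take an edge $e$ that separates the boxes indexed by $I$. It splits $I$ into nonempty sets $I_1$ and $I_2$. For $j,l\in I$, the first factor in~\eqref{eq:factor} does not involve $\tau_e$, because $e$ is not inside $Q^j$. Apply Lemma~\ref{lem:matrix}(iii) to the second factor. If $j,l$ are on the same side, then $M_{jl}$ does not involve $\tau_e$. If they are on different sides, then $M_{jl}=M^+_{jl}+M^-_{jl}$, where $\tau_e$ has exponent $\pm1$ in $M^\pm_{jl}$, and
$$\deg M^+_{jl}\le u_{jl},\qquad \deg M^-_{jl}\le u_{jl}-2\ell.$$
Expand $\det M_I$ and collect the terms in which $\tau_e$ has exponent zero. The permutations that preserve $I_1$ and $I_2$ contribute $\det M_{I_1}\det M_{I_2}$, which has degree at least $\sum_{j\in I}\mu_j$ by induction. Each collected term from another permutation $\pi$ has at least one factor $M^-_{jl}$. Its degree is thus at most
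$$\sum_{j\in I}u_{j\pi(j)}-2\ell=\sum_{j\in I}\mu_j+|I|\gamma-2\ell<\sum_{j\in I}\mu_j.$$
So the leading terms of $\det M_{I_1}\det M_{I_2}$ do not cancel, and the claim follows.
\end{proof}

\subsection{Small instances}\label{sec:small}

In this subsection every tree has at most $B=2^{18k}$ nodes, and $\mathbb F=\mathbb F_q$ for a prime $q>B$ with $q=2^{\bigO(k)}$. We treat two cases together.
\begin{itemize}
\item In the {\em explicit case}, a nonempty query set $A$ is given as a list. Our algorithms are deterministic, and we put $\Phi=|A|$.
\item In the {\em implicit case}, $A=X$, and the lengths are integers of sum at most $W$, where $W\ge2$. Our algorithms are Las Vegas, the times are expected, and we put $\Phi=W\log^{\bigO(1)}W$.
\end{itemize}
A pair $(v,s)$ {\em meets} a box $K$ if, for each $i$, the $v_is_i$-path intersects $K_i$.

\begin{lemma}\label{lem:window}
Let $K$ be a box whose inside edges have length at most $\ell$, and let $\delta=\ell/2^{k+1}$. Given a weighted set $U$, we can deterministically compute, in $2^{\bigO(k)}(1+|U|)$ time, a subset $U'$ of at most $2^k$ points with the following property. Whenever $v\in X$, $s\in U$ and $(v,s)$ meets $K$, we have $\ecc(v,U')\ge f(v,s)-\delta$. If $K$ is a single point, this holds with $\delta=0$.
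\end{lemma}

\begin{proof}
Round each length inside $K$ up to a multiple of $\eta=\delta/(kB)$. The resulting distance $\tilde d$ on $K$ satisfies $d\le\tilde d\le d+\delta$. For the edges inside $K$, substitute $\tau_e=t^{\lceil|e|/\eta\rceil}$, where $\deg t=\eta$. These exponents are in $2^{\bigO(k)}$. If $K$ is a single point, there is nothing to round or to substitute.

Fix $z\in K$, and let bars denote gates in $K$. Consider a node $x_i$ of $T_i$. If $x_i\in K_i$, put $\rho(x_i)=(1,0)$ and $\kappa(x_i)=(1,0)^{\top}$. Otherwise, put $\rho(x_i)=b_e$ and $\kappa(x_i)=a_e$, where $e$ is the first edge on the path from $\bar x_i$ to $x_i$. Let
$$Y_v=\bigotimes_i\rho(v_i)G_i(\bar v_i,z_i),\qquad \xi_s=\bigotimes_iG_i(z_i,\bar s_i)\kappa(s_i).$$
Then $Y_v\xi_s=\prod_i\rho(v_i)G_i(\bar v_i,\bar s_i)\kappa(s_i)$. If $\bar v_i\ne\bar s_i$, the degree of the $i$th factor is the rounded distance between $\bar v_i$ and $\bar s_i$. This follows from~\eqref{eq:lead}, because the labels are distinct and nonzero. If $\bar v_i=\bar s_i$, the factor is the constant $\rho(v_i)\kappa(s_i)$. It vanishes exactly when $v_i$ and $s_i$ lie behind the same edge leaving $K_i$, that is, when the $v_is_i$-path avoids $K_i$. Hence $\deg Y_v\xi_s=\tilde d(\bar v,\bar s)$ if $(v,s)$ meets $K$, and $Y_v\xi_s=0$ otherwise.

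Let $U'$ be given by Lemma~\ref{lem:exchange}, applied to the columns $\xi_s$ with weights $\omega_s=d(\bar s,s)+w(s)$. If $(v,s)$ meets $K$, there is $s'\in U'$ such that $(v,s')$ meets $K$ and $\tilde d(\bar v,\bar s')+\omega_{s'}\ge\tilde d(\bar v,\bar s)+\omega_s$. Every pair that meets $K$ satisfies $f(v,s)=d(v,\bar v)+d(\bar v,\bar s)+\omega_s$. It follows that $f(v,s')\ge f(v,s)-\delta$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $\cal Q$ be an $\ell$-separated family and $P$ a weighted set, both of size $2^{\bigO(k)}$, and let $\delta=\ell/2^{k+1}$. Call $Q\in\cal Q$ {\em active} if there are $v\in A\cap Q$ and $s\in P\cap Q$ with $f(v,s)\ge\ecc(v,P)-\delta$. In $2^{\bigO(k)}\Phi$ time, we can select at most $2^k$ boxes of $\cal Q$ that include all the active ones.
\end{lemma}

\begin{proof}
We may assume $P\ne\emptyset$. By~\eqref{eq:true} and Lemma~\ref{lem:packing}, at most $2^k$ boxes are active. In the explicit case we find them by trying all $Q$, $v$ and $s$.

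In the implicit case, we run the following test on each $Q$. For every $s\in P$, with gate $\bar s$ in $Q$, list all the $2^k$ columns of $G(o_Q,\bar s)$. Give them the weight $d(\bar s,s)+w(s)$, plus a bonus $2\delta$ if $s\in Q$. Apply Lemma~\ref{lem:exchange}, and select $Q$ if a column with the bonus is retained.

{\it An active box is selected.} Let $v,s$ be its witnesses, and let $Y$ be the first row of $G(v,o_Q)$. On the first column listed for $s$, the quantity $\deg Y\xi+\omega$ equals $f(v,s)+2\delta>\ecc(v,P)$. On a column without the bonus, it is at most $\ecc(v,P)$. So a column with the bonus is retained. This argument is valid over $R$, and also after any substitution $\tau_e=y_et^{|e|}$ with all $y_e\neq0$.

{\it Over $R$, at most $2^k$ boxes are selected.} Each $G(o_Q,\bar s)$ is invertible, so the retained columns form a nonsingular square matrix over $R_Q$. Suppose that one of them, $\xi$, comes from $s\in P\cap Q$. Let $Y$ be the corresponding row of the adjugate. It annihilates all the retained columns except $\xi$. By Lemma~\ref{lem:exchange}, every $s'\in P$ satisfies
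$$g_Q(Y,s')\le\deg Y\xi+w(s)+2\delta\le g_Q(Y,s)+2\delta.$$
Thus $Q$ is $(\ell/2^k)$-critical, and Lemma~\ref{lem:packing} applies.

{\it Implementation.} We run the tests after substituting $\tau_e=y_et^{|e|}$, where the $y_e$ are independent and uniform in $\mathbb F_q\setminus\{0\}$. This takes $2^{\bigO(k)}\Phi$ time. Consider the $2^{\bigO(k)}$ minors that the tests would inspect over $R$. A zero minor stays zero. A nonzero minor keeps its degree unless its leading form vanishes at $y$. Up to a monomial factor, that form is an ordinary polynomial of total degree at most $2^{k+1}kB$. By the Schwartz--Zippel lemma~\cite{Sch80}, it vanishes with probability at most $2^{k+1}kB/(q-1)$. For a large enough $q=2^{\bigO(k)}$, all these degrees are therefore preserved with probability at least $1/2$, and then we select the same boxes as over $R$. We repeat until at most $2^k$ boxes are selected.
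\end{proof}

We can now give the subroutine required by Lemma~\ref{lem:reduction}. Its recursion resembles the median splitting used to pierce axis-parallel boxes~\cite{Kar91}.

\begin{lemma}\label{lem:small}
For a small instance, a coreset of $S$ for $A$ with at most $2^{15k}$ points can be computed in $2^{\bigO(k)}(|S|+\Phi)$ time.
\end{lemma}

\begin{proof}
Using radix sort, keep only one heaviest point at each location, so that $|S|\le B^k=2^{18k^2}$. Call $(v,s)\in A\times S$ a {\em farthest pair} if $f(v,s)=\ecc(v,S)$.

List the edges of all the trees as $e_1,e_2,\ldots$, by nonincreasing length. At {\em stage} $j$, the {\em clusters} of $T_i$ are the components left after deleting $e_1,\ldots,e_j$. A {\em hub} is a product of $k$ clusters, one in each tree. We compute sets $Z_j$ of hubs with the following invariant:
\begin{center}
$|Z_j|\le2^{14k}$, and every farthest pair meets a hub of $Z_j$.
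\end{center}
We start with $Z_0=\{X\}$. At the last stage the hubs are single points. We then apply Lemma~\ref{lem:window} to $S$ and to each hub, and the union of the outputs is the required coreset.

It remains to compute $Z_j$ from $Z_{j-1}$. Let $\ell=|e_j|$ and $\delta=\ell/2^{k+1}$. The edges inside the hubs of $Z_{j-1}$ have length at most $\ell$, and the edges between clusters of stage $j$ have length at least $\ell$. We work in {\em rounds}. A round receives a set $U\subseteq S$, initially $S$. It adds at most $2^{9k}$ hubs to $Z_j$, and it returns $U^*\subseteq U$ with $|U^*|\le|U|/2$. It guarantees that every farthest pair $(v,s)$ with $s\in U\setminus U^*$ meets one of the added hubs. The next round receives $U^*$. After at most $18k^2+1\le2^{5k}$ rounds no point is left, and the invariant holds.

\smallskip
{\it Step 1: the cells of a round.} We build a rooted tree of {\em cells}. A cell consists of a box $Q$ whose factors are unions of clusters, a list $K_1,\ldots,K_{i-1}$ of clusters in the first $i-1$ trees, and a word over $\{\mathsf F,\mathsf S\}$ called its {\em type}. The root has the box $X$, the empty list and the empty type. A cell is {\em terminal} if its type has $k$ letters $\mathsf F$ or $7k$ letters $\mathsf S$. Types are thus shorter than $8k$, and there are fewer than $2^{8k}$ of them.

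Step 2 decides which cells are kept. A kept nonterminal cell has the following children. Choose a weighted centroid of $Q_i$, that is, a node $c$ such that each component of $Q_i-c$ contains the $i$th coordinate of at most half the points of $U\cap Q$. Let $K_i$ be the cluster of $c$.
\begin{itemize}
\item One child ({\em fix}) has the same box. It appends $K_i$ to the list and $\mathsf F$ to the type.
\item For each component of $Q_i\setminus K_i$, one child ({\em split}) replaces $Q_i$ by this component. It has the same list, and appends $\mathsf S$ to the type.
\end{itemize}
The boxes of the cells of any one type form an $\ell$-separated family. Indeed, take at least two such cells, and consider their lowest common ancestor. They descend from at least two of its children. These children have the same type, so they are all split children. The edge joining $K_i$ to the component of one of them is a separating edge as required.

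\smallskip
{\it Step 2: pruning.} We process the types by increasing length. Let $\cal Q$ be the family of boxes of the cells of the current type. For every $Q\in\cal Q$ and every $K\in Z_{j-1}$, apply Lemma~\ref{lem:window} to $U\cap Q$ and $K$. Let $P$ be the union of all the outputs. We keep the cells that Lemma~\ref{lem:select} selects for $\cal Q$ and $P$. At most $2^k$ cells of each type are kept. In particular, $|{\cal Q}|\le2^kB$ and $|P|=2^{\bigO(k)}$, as that lemma requires.

\smallskip
{\it Step 3: the output.} Every kept cell with $k$ letters $\mathsf F$ adds the hub $K_1\times\cdots\times K_k$ to $Z_j$. This gives at most $2^{9k}$ hubs. Let $U^*$ be the union of the sets $U\cap Q$ over the kept cells with $7k$ letters $\mathsf S$. Each split at least halves $|U\cap Q|$. The types of these cells end with $\mathsf S$, so padding them with $\mathsf F$ to length $8k$ shows that there are at most $\binom{8k}{k}\le22^k$ such types. Therefore
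$$|U^*|\le2^k\cdot22^k\cdot2^{-7k}\,|U|\le|U|/2.$$

\smallskip
{\bf Correctness of a round.} Let $(v,s)$ be a farthest pair with $s\in U$. We first show that every cell whose box $Q$ contains both $v$ and $s$ is kept. The pair meets a hub of $Z_{j-1}$. So, by Lemma~\ref{lem:window}, some $s'\in P\cap Q$ satisfies
$$f(v,s')\ge f(v,s)-\delta=\ecc(v,S)-\delta\ge\ecc(v,P)-\delta.$$
Thus $Q$ is active, and the cell is kept. Now descend from the root. If the $v_is_i$-path intersects $K_i$, go to the fix child. Otherwise $v_i$ and $s_i$ lie in one component of $Q_i\setminus K_i$, and we go to the corresponding split child. Every box on the way contains $v$ and $s$, so we reach a kept terminal cell. Either $(v,s)$ meets the hub of this cell, or $s\in U^*$.

\smallskip
{\bf Complexity analysis.} There are fewer than $kB$ stages. The numbers of rounds per stage, of cells per round, and of hubs are all in $2^{\bigO(k)}$. So we make $2^{\bigO(k)}$ centroid computations and calls to Lemmas~\ref{lem:window} and~\ref{lem:select}, each in $2^{\bigO(k)}(|S|+\Phi)$ time.
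\end{proof}

\subsection{Arbitrary instances}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)--(d)]
For (b), combine Lemma~\ref{lem:reduction} with the explicit case of Lemma~\ref{lem:small}. This gives a set $C\supseteq p(A)$ with at most $2^{16k}$ points, which we scan for each query.

For the deterministic part of (d), do the same with $A=X$, listing in each call the at most $B^k$ points of the skeleton. We get $C\supseteq E$. If $H'$ is the skeleton for this final set $C$, then $E=p(H')$ by Lemma~\ref{lem:skeleton}. So we obtain $E$ itself by scanning $C$ for each point of $H'$. After the initial $\bigO(N)$ pre-processing, the time is $2^{\bigO(k)}(n+B^k)$.

For (c), if $N\ge B^k$ we use the algorithm just described. Otherwise $\log N=\bigO(k^2)$. The skeletons have integer lengths of sum at most $N$, so we can use the implicit case of Lemma~\ref{lem:small}, with $\Phi=k^{\bigO(1)}N$. This yields $C\supseteq E$ with $|C|\le2^{16k}$. We then carry out the proof of (a) for $C$ in its skeleton $H'$, with $\tau_e=t^{|e|}$. It takes $2^{\bigO(k)}N$ time and leaves at most $2^k$ points, which include $p(H')=E$.

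For the randomized part of (d), insert the points in random order, and maintain the set $C$ of those that are farthest from some query, among the points inserted so far. Let $H'$ be the skeleton for $C$. A new point $s$ changes $C$ if and only if $f(v,s)-\ecc(v,C)>0$ for some $v\in X$. This difference does not decrease when $v$ is moved to its gate in $H$, and then to a corner given by~\eqref{eq:corner} with $y=s$. So the condition is
$$w(s)+\max_{u\in H'}\big(d(s,u)-\ecc(u,C)\big)>0.$$
The maximum is the eccentricity of $s$ with respect to the set $H'$, weighted by $-\ecc(u,C)$. We keep a coreset of at most $2^k$ points for this set, so that the test takes $\bigO(k2^k)$ time. When the test succeeds, the deterministic algorithm recomputes $C$ from $C\cup\{s\}$, and then the coreset of $H'$, in $2^{\bigO(k^2)}$ time. By~\eqref{eq:E} and symmetry, the $j$th insertion changes $C$ with probability at most $2^k/j$. The expected cost of the updates is thus $2^{\bigO(k^2)}(1+\log n)=\bigO(2^{\bigO(k^2)}+n)$.
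\end{proof}

The last paragraph and the loop in Lemma~\ref{lem:reduction} follow patterns from low-dimensional linear programming, due to Seidel~\cite{Sei91} and Clarkson~\cite{Cla95} respectively.

\subsection{Systems of trees}

For $\odot=\min$ there are no small coresets (Theorem~\ref{thm:hard}), and we use range searching, as in~\cite{Duc20}. The gain comes from splitting the current point set instead of using a fixed decomposition of each tree. All the levels then share one budget of $\log n$ halvings, and the binomial analysis of range trees from~\cite{BHM20} applies.

\begin{theorem}\label{thm:system}
Let $L=\lceil\log_2n\rceil+1$ and $\Gamma=\binom{L+2k}{2k}$. For $\odot\in\{\min,+\}$ and arbitrary lengths, \textsc{$\odot$-Eccentricities} can be solved deterministically with $\bigO(N+2^{\bigO(k)}\Gamma n)$ pre-processing time and $2^{\bigO(k)}\Gamma$ query time. Moreover, $\Gamma\le4(2/\varepsilon)^{2k}n^\varepsilon$ for all $0<\varepsilon\le1$.
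\end{theorem}

\begin{proof}
We use a multi-level structure. At each level, the current set $U$ is split into two halves at the median of a key. Each half gets a structure of the same level and structures of the next level. The recursion stops at singletons, for which a query computes the true value directly.

At level $i\le k$, the key of $s$ is the preorder number of $s_i$ in $T_i$. Let $x$ be the node with the median key, and let $h$ be the distance to the root. Given a query $v$, one of the two halves is such that $x$ lies weakly between $v_i$ and $s_i$ in preorder for all its points $s$. Then the lowest common ancestor of $v_i,s_i$ is the higher of those of $v_i,x$ and of $x,s_i$. Hence
$$d_{T_i}(v_i,s_i)=\max\big\{\,(d_{T_i}(v_i,x)-h(x))+h(s_i),\ \ h(v_i)+(d_{T_i}(x,s_i)-h(x))\,\big\}.$$
Both terms have the form $\alpha_i(v)+\beta_i(s)$. Each half has one structure of the next level for each term. The query visits both of them in the half just considered, and it stays at level $i$ in the other half. Since $\odot$ is monotone, the answer is the maximum of the values returned.

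After $k$ levels, we must evaluate $\max_{s\in U}\bigodot_i(\alpha_i(v)+\beta_i(s))$. For $\odot=+$, we store $\max_{s\in U}\sum_i\beta_i(s)$. For $\odot=\min$, we follow~\cite{CaK09} and build one structure for each index $i$ that may attain the minimum. It has $k-1$ more levels, which enforce the conditions
$$\beta_i(s)-\beta_j(s)\le\alpha_j(v)-\alpha_i(v)\qquad(j\ne i),$$
with the left-hand sides as keys. At such a level, either the whole lower half satisfies the condition, and the query visits its next level, or the whole upper half fails it. The query stays at the same level in the other half. After the last level we store $\max_{s\in U}\beta_i(s)$.

Describe a path in the structure by a word that records whether each step stays at its level or advances. Every step halves the set, rounding up, so there are fewer than $L$ stays. There are also fewer than $2k$ advances. Hence there are at most $\Gamma$ words. For each word, and each of the at most $k2^k$ choices of terms and of an index, a point belongs to at most one set and a query visits at most one set. With linear-time median selection, this gives the time bounds.

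Finally, $\Gamma z^L(1-z)^{2k}\le1$ for $0<z<1$, by the binomial theorem. Take $z=2^{-\varepsilon}$, and use $1-z\ge\varepsilon/2$ and $2^L\le4n$.
\end{proof}

\section{Hardness results}\label{sec:hardness}

Ducoffe~\cite[Sec.~4]{Duc20} showed that an exponential dependence on $k$ is necessary under the Strong Exponential-Time Hypothesis. A refutation of that hypothesis has recently been reported (see the introduction of~\cite{Ref26}). In (b) below we therefore give a variant of that argument, directly from \textsc{Orthogonal Vectors}: given two sets of $n$ vectors in $\{0,1\}^k$, decide whether a vector of the first is orthogonal to a vector of the second. The {\em Orthogonal Vectors hypothesis in logarithmic dimension} says that there is no $\varepsilon>0$ such that, for every constant $c$, this problem can be solved in $\bigO(n^{2-\varepsilon})$ time when $k=c\log n$.

\begin{theorem}\label{thm:hard}\
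\begin{enumerate}[label=(\alph*)]
\item The bound $2^k$ in Theorem~\ref{thm:main}(a) is attained for every $k$.
\item Under the above hypothesis, for every $\varepsilon>0$ and $\odot\in\{+,\min\}$, no algorithm answers $n$ given queries of \textsc{$\odot$-Eccentricities} in total time $2^{o(k)}n^{2-\varepsilon}$, even on unweighted trees with four nodes.
\item For two trees with real lengths and $N=\bigO(n)$, answering $n$ given queries of \textsc{$\min$-Eccentricities} requires $\Omega(n\log n)$ time in the algebraic computation tree model. Moreover, each point of $S$ may be the unique farthest point from some query.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let each tree be a single edge, and let $S=X=\{0,1\}^k$. Each point is the unique farthest point from its complement.

(b) Let each tree be a star with leaves $a,b,c$. Encode the first set as queries by $0\mapsto a$, $1\mapsto c$, and the second as points by $0\mapsto b$, $1\mapsto c$. Two vectors are orthogonal if and only if their images are at distance $2$ in every tree. This happens for some pair if and only if some query has $e_+(v,S)=2k$, or equivalently $e_{\min}(v,S)=2$. For $k=c\log n$, the running time would be $n^{2-\varepsilon+o(1)}$.

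(c) Deciding whether $\{x_1,\ldots,x_n\}$ and $\{y_1,\ldots,y_n\}$, with elements in $(0,1)$, are disjoint requires $\Omega(n\log n)$ time in this model~\cite{Ben83}. Take two stars with $2n$ leaves each. Place a point $s^j$ at leaves whose edges have lengths $x_j$ and $1-x_j$ respectively. Place a query $v^l$ at leaves whose edges have lengths $1-y_l$ and $y_l$. The smaller of the two distances between $v^l$ and $s^j$ is $1-|x_j-y_l|$. So the sets intersect if and only if some query has answer $1$. If the $x_j$ are distinct and $y_j=x_j$ for all $j$, then $s^j$ is the unique farthest point from $v^j$.
\end{proof}

Thus neither (a) nor (b) of Theorem~\ref{thm:main} extends to systems of trees. For unweighted systems we have no superlinear lower bound, but the problem contains dominance searching. Indeed, take $k$ paths on $\{1,\ldots,2n\}$. For $x,y\in\{1,\ldots,n\}^k$, the query $y$ is at distance at least $n$ from the point $x+(n,\ldots,n)$ in every path if and only if $x\ge y$ coordinatewise. A linear-time algorithm for unweighted systems would therefore answer $n$ dominance emptiness queries in rank space in linear time, in every fixed dimension.

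\end{document}
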